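# The Kutta condition and global well-posedness of an elastic wing in a three-dimensional compressible flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniqueness of finite-energy solutions for a nonlinear plate immersed in a three-dimensional potential flow with Kutta–Joukowski conditions. The plate may have free edges, and needs neither damping nor rotational inertia. If the leading and trailing edges do not meet, as for a rectangular flag, the result holds at every Mach number, including Mach 1. At subsonic speeds it also holds for wings with pointed or rounded tips. We formulate the Kutta condition as a local energy inequality and show that uniqueness fails without it.

## 1. Introduction

Let $Q=\{(x,y,z):z>0\}$ and let $\Omega\subset\mathbb R^2=\partial Q$ be a bounded Lipschitz domain. Put $D=\partial_t+U\partial_x$, where $U>0$ is the Mach number. The classical model of a thin elastic wing or flag is

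$$
\begin{cases}
D^2\phi=\Delta\phi&\text{in }Q,\\
\phi_z=Du&\text{on }\Omega,\\
D\phi=0&\text{on }\mathbb R^2\setminus\overline\Omega,\\
u_{tt}+\Delta^2u+\mathcal F(u,u_t)=D\phi&\text{on }\Omega .
\end{cases}\tag{1}
$$

Here $\psi=D\phi$ represents the pressure. The Kutta condition asks, in addition, that the flow have no inverse square-root singularity at the trailing edge.

### Previous results

- Lasiecka and Webster [LW] studied (1) for a clamped plate with $U<1$. Their three-dimensional theorem is conditional on a trace estimate, which they verify for two-dimensional flow and otherwise leave open.
- The problem with free plate edges is posed in the survey [CDLW, §5.1].
- The most recent work, by Deliyianni, Lasiecka and Webster [DLW], concerns a cantilevered beam in a two-dimensional subsonic flow.
- For prescribed wing motion, the two-dimensional subsonic problem reduces to the Possio equation. Balakrishnan [B] solved it for small Laplace parameter, and Polyakov [P] treated it by Fredholm determinants. Time-harmonic problems with a Kutta condition are analysed in [BDLP, HN].

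I know of no unconditional well-posedness theorem for (1) in three dimensions, and of none for $U\ge1$.

### What is new

Theorem 2 proves global well-posedness of (1) in three dimensions, with no trace hypothesis. It allows any combination of clamped, hinged and free edges, and covers subsonic, sonic and supersonic flow. Theorem 4 solves the lifting-surface equation for every Laplace parameter in the right half-plane.

The formulation also needs a correction. The generators in [LW, DLW] carry no condition at the edges. Those papers assert that $\psi\in H^1$ on the generator's domain and that no energy is lost at the edges. The examples in §7, which work equally in two dimensions, show that this fails for $0<U<1$. Regularity must be imposed at the trailing edge and cannot also be imposed at the leading edge (Theorem 3). No result of [LW, DLW] is used below.

I do not treat pointed or rounded tips when $U\ge1$, or the quasilinear beam of [DLW].

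### Method

The coupling is handled by the compensation idea of Balakrishna, Lasiecka and Webster [BLW], who used it to stabilize a panel set in a rigid wall. They observed that the Neumann datum of the wave equation comes from a plate, for which one time derivative is worth two space derivatives. The plate therefore has regularity to spare where the hyperbolic Neumann map loses it.

Their implementation uses an explicit Fourier–Laplace solution, which the mixed problem (1) does not have. We turn the compensation into a change of unknown instead. At tangential frequency $k$, we lift the datum $Uu_x$ into a layer of thickness $|k|^{-2}$, the scale set by the plate's dispersion relation. The non-dissipative part of the coupling then becomes a bounded operator (§6).

The state variables $(\phi,\psi)$ and the splitting of the coupling come from [CLW]. For the flow problem we use boundary forms in the manner of Friedrichs (see [EGC]), translations in the manner of Savaré [S], and an inequality of Hardy–Littlewood–Everitt type [E], which we reprove.

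## 2. Statements

Functions are real-valued, and function spaces are over $Q$, unless indicated otherwise. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ products and norms, and $\gamma$ for the trace on $z=0$. Set
$$H^1_\Omega=\{\zeta\in H^1:\operatorname{supp}\gamma\zeta\subset\overline\Omega\}.$$

Let $E$ be Stein's extension operator, which is bounded from $H^s(\Omega)$ to $H^s(\mathbb R^2)$ for all $s\ge0$. Every element of $H^s(\mathbb R^2)$, $s\in\mathbb R$, supported in $\overline\Omega$ is a limit of functions in $C_c^\infty(\Omega)$ [M, Theorem 3.29]. So for $p\in H^{-1/2}(\mathbb R^2)$ supported in $\overline\Omega$ and $w\in H^{1/2}(\Omega)$, the pairing $\langle p,w\rangle:=\langle p,Ew\rangle$ does not depend on the extension.

### Geometry

The *trailing edge* $\Gamma_T$ is the closure of the set of $p\in\overline\Omega$ such that $p+s_n\mathbf e_1\notin\overline\Omega$ for some sequence $s_n\downarrow0$. The *leading edge* $\Gamma_L$ is defined likewise with $-\mathbf e_1$. Points of $\Gamma_L\cap\Gamma_T$ are *tips*. **Throughout, we assume one of the following.**

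**(A)** $U>0$ is arbitrary and $\Gamma_L\cap\Gamma_T=\emptyset$.

**(B)** $0<U<1$ and $\Omega=\{y_-<y<y_+,\ a(y)<x<b(y)\}$, where $a,b\in C[y_-,y_+]$ and $a<b$ on $(y_-,y_+)$.

Case (A) includes rectangular, trapezoidal and swept wings with streamwise side edges. Case (B) includes every convex planform, in particular elliptic and delta wings. In case (B) the edges are the graphs of $a$ and $b$, so there are at most two tips. All proofs also apply to two-dimensional flow, where (A) holds, after deleting $y$.

### Flow states

For $X=(\phi,\psi)\in H:=H^1\times L^2$, put
$$
f=\psi-U\phi_x,\qquad g=\Delta\phi-U\psi_x,\qquad q=g+Uf_x=\Delta\phi-U^2\phi_{xx}.
$$
The flow equation reads $X_t=(f,g)$. Let $\mathcal G=\{X\in H:(f,g)\in H\}$, with the graph norm. On $\mathcal G$ define
$$\gamma\psi:=\gamma f+U\partial_x\gamma\phi\in H^{-1/2}(\mathbb R^2).$$
This is the usual trace when $\psi\in H^1$.

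Let $\mathcal M$ consist of those $X\in\mathcal G$ for which $\operatorname{supp}\gamma\psi\subset\overline\Omega$ and, for some $w\in H^{1/2}(\Omega)$,
$$
(g,\zeta)+(\nabla\phi,\nabla\zeta)-U(\psi,\zeta_x)+\int_\Omega w\,\gamma\zeta=0\qquad(\zeta\in H^1_\Omega).\tag{2}
$$
This is the weak form of $\phi_z=w$ on $\Omega$. The function $w$ is determined by $X$ and is called its *downwash*. With
$$\mathfrak a(\phi,\zeta)=(\nabla\phi,\nabla\zeta)-U^2(\phi_x,\zeta_x),\qquad \mathfrak a[\phi]=\mathfrak a(\phi,\phi),$$
identity (2) is equivalent to
$$
\mathfrak a(\phi,\zeta)+(q,\zeta)+\int_\Omega w\,\gamma\zeta=0\qquad(\zeta\in H^1_\Omega).\tag{3}
$$

### The Kutta condition

A *cutoff* is a function $\chi\in C^\infty(\overline Q)$ that is constant outside a compact set and has $\chi_z=0$ on $z=0$. The energy density and flux are
$$\mathfrak e=\tfrac12(|\nabla\phi|^2+\psi^2),\qquad \mathbf J=U\mathfrak e\,\mathbf e_1-\psi\nabla\phi.$$
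For $X\in\mathcal M$ define
$$
\mu_X(\chi)=\int_Q\mathbf J\cdot\nabla\chi-\int_Q\chi\,(\nabla\phi\cdot\nabla f+\psi g)-\langle\gamma\psi,\chi w\rangle.\tag{4}
$$
Along a motion, the second integral is $\frac d{dt}\int\chi\mathfrak e$. Thus $\mu_X$ is the rate of energy loss not accounted for by flux or by work on the wing. Our Kutta condition says that the edges create no energy:
$$
\mu_X(\chi^2)\ge0\quad\text{for every cutoff }\chi.\tag{K}
$$
It agrees with the classical condition in the following sense.

**Theorem 1.** *For $X\in\mathcal M$, condition (K) is equivalent to*
$$
\mu_X(\chi^2)=0\quad\text{for every cutoff }\chi\text{ vanishing near }\Gamma_L.\tag{K$'$}
$$
*It holds whenever $\int_{\operatorname{dist}(\cdot,\Gamma_T)<\varepsilon}\mathfrak e=o(\varepsilon)$. If $U<1$, it holds if and only if $\chi\psi\in H^1$ for every cutoff $\chi$ vanishing near $\Gamma_L$.*

In the last case $\chi\gamma\psi$ belongs to $H^{1/2}(\mathbb R^2)$ and is zero off the wing. In this sense the pressure jump vanishes at the trailing edge.

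### The plate

Let $V$ be a closed subspace with $H^2_0(\Omega)\subset V\subset H^2(\Omega)$. Clamped and hinged conditions are built into $V$, and the remaining edges are free. For a Poisson ratio $0\le\nu<1$, put
$$
\mathfrak p(u,h)=\int_\Omega\nu\,\Delta u\,\Delta h+(1-\nu)\nabla^2u:\nabla^2h,\qquad (u,h)_V=\mathfrak p(u,h)+(u,h).
$$
We assume that $\mathcal F(u,v)=\mathcal F_0(u)+\mathcal F_1(u,v)$, where:

- $\mathcal F_0:V\to L^2(\Omega)$ is Lipschitz on bounded sets and is the derivative of a functional $\Pi\ge0$ on $V$;
- $\mathcal F_1:V\times L^2(\Omega)\to L^2(\Omega)$ is globally Lipschitz.

This includes the von Kármán plate on smooth domains and on rectangles (see the Appendix).

Let $\mathcal H=H\times V\times L^2(\Omega)$. A *weak solution* of (1) is a weakly continuous map $Y=(\phi,\psi,u,v):[0,T]\to\mathcal H$ that satisfies the following in the sense of distributions. First, $\psi=D\phi$, $v=u_t$, and $D\gamma\phi=0$ off $\overline\Omega$. Second, for all $\zeta\in H^1_\Omega$ and $h\in V$,
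$$
\tfrac d{dt}(\psi,\zeta)+(\nabla\phi,\nabla\zeta)-U(\psi,\zeta_x)+\int_\Omega(v+Uu_x)\gamma\zeta=0,
$$
$$
\tfrac d{dt}(v,h)+\mathfrak p(u,h)+(\mathcal F(u,v),h)=\langle D\gamma\phi,h\rangle .
$$

For $\theta\in C_c^\infty(0,T)$ write $Y_\theta=\int\theta Y\,dt=(X_\theta,u_\theta,v_\theta)$. Then $v_\theta=-u_{\theta'}\in V$, and $X_\theta\in\mathcal M$ with $(f,g)=-X_{\theta'}$. A *Kutta solution* is a weak solution for which every $X_\theta$ satisfies (K).

**Theorem 2 (main theorem).** *For every $Y_0\in\mathcal H$ and $T>0$ there is exactly one Kutta solution with $Y(0)=Y_0$. It belongs to $C([0,T];\mathcal H)$ and satisfies*
$$
\|Y(t)\|_{\mathcal H}^2+\Pi(u(t))\le Ce^{Ct}\bigl(1+\|Y_0\|_{\mathcal H}^2+\Pi(u_0)\bigr),\tag{5}
$$
*with $C$ independent of $Y_0$ and $T$. The map $Y_0\mapsto Y\in C([0,T];\mathcal H)$ is Lipschitz on bounded sets.*

**Theorem 3 (sharpness).** *Let $U<1$ and $\mathcal F=0$. Suppose that each of $\Gamma_L,\Gamma_T$ contains a segment perpendicular to the stream.*

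1. *Every $Y_0\in\mathcal H$ has infinitely many weak solutions in $C([0,T];\mathcal H)$.*
2. *For some $Y_0\in\mathcal H$, no weak solution has $\mu_{X_\theta}\equiv0$ for all $\theta$, and none has $\psi_\theta\in H^1$ for all $\theta$.*

**Theorem 4 (lifting-surface equation).** *Let $\operatorname{Re}\lambda>0$ and $w\in H^{1/2}(\Omega;\mathbb C)$. There is exactly one $X\in\mathcal M+i\mathcal M$ with downwash $w$ such that*
$$\psi=(\lambda+U\partial_x)\phi,\qquad(\lambda+U\partial_x)^2\phi=\Delta\phi,$$
*and whose real and imaginary parts satisfy (K).*

Write $k=(\xi,\eta)$ for the frequency dual to $(x,y)$. The pressure $p=\gamma\psi$ in Theorem 4 is supported in $\overline\Omega$ and solves the three-dimensional Possio equation
$$
-\left(\frac{\sqrt{(\lambda+iU\xi)^2+|k|^2}}{\lambda+iU\xi}\,\hat p\right)^{\vee}=w\quad\text{in }\Omega .
$$

## 3. Energy flux through the edges

It is convenient to work with $LX=(f,g-\phi)$. For $X,X'\in\mathcal M$ define the symmetric form
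$$
B(X,X')=-\tfrac12\bigl[(LX,X')_H+(X,LX')_H+\langle\gamma\psi,w'\rangle+\langle\gamma\psi',w\rangle\bigr].
$$
Let $\mathcal R=H^2\times H^1_\Omega$. By Green's formula, $\mathcal R\subset\mathcal M$, with $w=\gamma\phi_z|_\Omega$.

**Lemma 5.** *Let $X,X'\in\mathcal M$ and let $\chi$ be a cutoff.*

*(a) $\chi X\in\mathcal M$, with downwash $\chi w$ and pressure trace $\chi\gamma\psi$.*

*(b) $B(\chi X,X')=B(X,\chi X')$ and $B(X,\chi X)=\mu_X(\chi)$. In particular, $\mu_X(\chi^2)=B(\chi X,\chi X)$.*

*(c) $B(X,X')=0$ if $X\in\mathcal R$. Hence adding an element of $\mathcal R$ to a state does not change $\mu$.*

*Proof.* The space $H^2\times H^1$ is dense in $\mathcal G$. Indeed, after mollification in $(x,y)$ we have $\psi=f+U\phi_x\in H^1$ and $\phi_{zz}=g+U\psi_x-\phi_{xx}-\phi_{yy}\in L^2$.

(a) By the Leibniz rule, multiplication by $\chi$ is bounded on $\mathcal G$. The trace identity follows by density. To obtain (3) for $\chi X$, test (3) for $X$ with $\chi\zeta$ and integrate the commutator terms by parts. No boundary term appears, because $\chi_z=0$ on $z=0$.

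(b) For $X,X'\in H^2\times H^1$, with no boundary conditions, Green's formula gives
$$
(LX,X')_H+(X,LX')_H=-\int_{\mathbb R^2}(\gamma\psi\,\gamma\phi_z'+\gamma\psi'\,\gamma\phi_z),\tag{6}
$$
$$
\int_Q\mathbf J\cdot\nabla\chi-\int_Q\chi(\nabla\phi\cdot\nabla f+\psi g)=\int_{\mathbb R^2}\chi\,\gamma\psi\,\gamma\phi_z.\tag{7}
$$
So the left side of (6) takes the same value at $(\chi X,X')$ and at $(X,\chi X')$. Its value at $(X,\chi X)$ is $-2$ times the left side of (7). Both statements extend to $\mathcal G$ by density. Adding the downwash terms gives (b).

(c) For $X=(0,\zeta)$ with $\zeta\in H^1_\Omega$, the claim is (2) for $X'$. For $X=(\varphi,0)$ with $\varphi\in H^2$, density shows that the left side of (6) equals $-\langle\gamma\psi',\gamma\varphi_z\rangle$ for every $X'\in\mathcal G$. For $X'\in\mathcal M$ this is $-\langle\gamma\psi',w\rangle$. ∎

The next lemma shows that, at any Mach number, a leading edge can only absorb energy and a trailing edge can only emit it.

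**Lemma 6.** *Let $X\in\mathcal M$ and $\Sigma=\operatorname{supp}\gamma\psi$.*

*(a) If $\Sigma\cap\Gamma_T=\emptyset$, then $B(X,X)\ge0$.*

*(b) If $\Sigma\cap\Gamma_L=\emptyset$, then $B(X,X)\le0$.*

*(c) If $\psi\in H^1$, then $B(X,X)=0$. The converse holds if $U<1$ and $\Sigma$ is as in (a) or (b).*

*Proof.* Let $\tau_r\phi=\phi(\cdot+r\mathbf e_1)$, and define the continuous function
$$
\ell(r)=\mathfrak a(\phi,\tau_rf)+(q,\tau_r\psi)+\langle\tau_r\gamma\psi,Ew\rangle .
$$
Since $(f_x,f)=0$, we have $(q,\psi)=(g,\psi)+U^2(f_x,\phi_x)$. Hence $\ell(0)=-\mu_X(1)=-B(X,X)$.

*Step 1: a translation identity.* Take $s<0$ in case (a) and $s>0$ in case (b). Let $|s|$ be smaller than the distance from $\Sigma$ to the edge that it avoids. Then $\Sigma-r\mathbf e_1\subset\overline\Omega$ for $r$ between $0$ and $s$, because a first exit point would lie on that edge. Therefore
$$
\zeta_s:=\int_0^s\tau_r\psi\,dr=U(\tau_s\phi-\phi)+\int_0^s\tau_rf\,dr\in H^1_\Omega .
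$$
By translation invariance, $\mathfrak a(\phi,\tau_s\phi-\phi)=-\frac12\mathfrak a[\tau_s\phi-\phi]$. Testing (3) with $\zeta_s$ gives
$$
\frac U2\,\mathfrak a[\tau_s\phi-\phi]=\int_0^s\ell(r)\,dr.\tag{8}
$$
Thus $B(X,X)=-\lim\frac U{2s}\mathfrak a[\tau_s\phi-\phi]$, where $s\to0$ from the chosen side. Both (a) and (b) will follow from
$$
\liminf_{s\to0}|s|^{-1}\mathfrak a[\tau_s\phi-\phi]\ge0.\tag{9}
$$

*Step 2: proof of (9).* Take the Fourier transform in $(x,y)$ and put $m=(1-U^2)\xi^2+\eta^2$. For almost every $k$ we have $\hat\phi(k,\cdot)\in H^2(0,\infty)$ and $\hat\phi_{zz}-m\hat\phi=\hat q$. With norms taken in $L^2(0,\infty)$, we claim that
$$
I(k):=\|\hat\phi_z\|^2+m\|\hat\phi\|^2\ge-2\|\hat q\|\,\|\hat\phi\|.\tag{10}
$$
We may assume $I(k)<0$. Then $m=-c^2$ with $c>0$, and $\|\hat\phi_z\|\le c\|\hat\phi\|$. Multiplying the equation by $\overline{\hat\phi_z}$ and integrating gives
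$$
2c\,|\hat\phi(0)\hat\phi_z(0)|\le|\hat\phi_z(0)|^2+c^2|\hat\phi(0)|^2=-2\operatorname{Re}\int_0^\infty\hat q\,\overline{\hat\phi_z}\le2c\|\hat q\|\,\|\hat\phi\|.
$$
Since $I(k)=-\hat\phi_z(0)\overline{\hat\phi(0)}-\int_0^\infty\hat q\,\overline{\hat\phi}$, this proves (10).

By Plancherel's theorem,
$$
\frac{\mathfrak a[\tau_s\phi-\phi]}{2|s|}=\int\frac{1-\cos s\xi}{|s|}I(k)\,dk\ge-2\int\frac{1-\cos s\xi}{|s|}\|\hat q\|\,\|\hat\phi\|\,dk .
$$
The last integrand tends to zero pointwise and is bounded by the integrable function $\|\hat q\|\,\|\xi\hat\phi\|$. This proves (9).

*Step 3: proof of (c).* If $\psi\in H^1$, then $\phi_x\in H^1$ and $\mathfrak a(\phi,\phi_x)=0$. Testing (3) with $\psi=f+U\phi_x$ gives $\ell(0)=0$.

Conversely, suppose that $U<1$ and $\ell(0)=0$. Put $n(r)=\|\nabla(\tau_r\phi-\phi)\|=n(-r)$. The formulas for $\psi$ and $\gamma\psi$ in terms of $f$ and $\phi$ give
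$$
\|\tau_r\psi-\psi\|+\|\tau_r\gamma\psi-\gamma\psi\|_{H^{-1/2}(\mathbb R^2)}\le C(|r|+n(r)).
$$
Also $\mathfrak a(\phi,\tau_rf-f)=\mathfrak a(\tau_{-r}\phi-\phi,f)$. Hence $|\ell(r)|\le C(|r|+n(r))$.

Let $N(s)=\sup_{|r|\le|s|}n(r)$. Since $\mathfrak a[\cdot]\ge(1-U^2)\|\nabla\cdot\|^2$, identity (8) yields $N(s)^2\le C|s|(|s|+N(s))$. So $N(s)=O(|s|)$. This gives $\phi_x\in H^1$, and therefore $\psi\in H^1$. ∎

## 4. Uniqueness for the resolvent problem

**Lemma 7.** *Let $X\in\mathcal M$ have zero downwash. Then $X=0$ in each of the following cases.*

*(a) $LX=X$, and $\mu_X(\chi^2)=0$ for all cutoffs $\chi$ vanishing near $\Gamma_L$.*

*(b) $LX=-X$, and $\mu_X(\chi^2)=0$ for all cutoffs $\chi$ vanishing near $\Gamma_T$.*

*Proof.* The substitution $x\mapsto-x$, $\psi\mapsto-\psi$ exchanges the edges, reverses the signs of $L$ and $\mu$, and preserves (A) and (B). So it suffices to prove (a).

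Let $\chi$ be a cutoff vanishing near the tips. Choose a cutoff $\alpha$ equal to $0$ near $\Gamma_L\cap\operatorname{supp}\chi$ and to $\pi/2$ near $\Gamma_T\cap\operatorname{supp}\chi$. The hypothesis and Lemma 6(a) give
$$
\mu_X(\chi^2)=\mu_X(\chi^2\sin^2\alpha)+\mu_X(\chi^2\cos^2\alpha)\ge0.\tag{11}
$$
On the other hand, $\mu_X(1)=-(LX,X)_H=-\|X\|_H^2$. If there are no tips, take $\chi=1$ and the proof is complete.

Now assume (B), and put $\beta^2=1-U^2$. We show that a tip cannot emit energy. Place the tip at the origin, with $\Omega\subset\{y<0\}$. Set
$$\rho=(y^2+z^2)^{1/2},\qquad\omega=(x^2/\beta^2+\rho^2+\varepsilon^2)^{-1/2}.$$
We claim that, on a fixed neighbourhood $\mathcal O$ of the tip,
$$
\int_{\mathcal O}\omega\,\mathfrak e=o(|\log\varepsilon|)\qquad(\varepsilon\to0).\tag{12}
$$

*Step 1: the wake.* Since $\psi=\phi+U\phi_x$, the function $e^{x/U}\gamma\phi$ has zero $x$-derivative off $\overline\Omega$. As $\gamma\phi\in L^2(\mathbb R^2)$, it must vanish for $y>0$ and for $x<a(y)$. Fix $R>\max b$ and set
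$$
G(y,z)=\int_R^{R+1}e^{x/U}\phi\,dx\in H^1(\mathbb R^2_+).
$$
Then $\gamma G=0$ for $y>0$, and $\gamma\phi=e^{-x/U}\gamma G$ for $x>b(y)$.

If $h\in H^1$ has zero trace for $y>0$, the Poincaré inequality on the half-circles $\{x,\rho\text{ fixed}\}$ gives
$$
\int W\,\frac{h^2}{\rho^2}\le4\int W|\nabla h|^2\quad\text{for every weight }W=W(x,\rho)\ge0.\tag{13}
$$
The same argument shows that $M:=|\nabla G|+|G|/\rho\in L^2(\mathbb R^2_+)$.

*Step 2: subtracting the wake.* A Lipschitz domain contains a sector at each boundary point. Hence there are $c_1<c_2$ and $\delta>0$ such that
$$a(y)\le c_1|y|<c_2|y|\le b(y)\qquad(-\delta<y<0).$$
Choose $\vartheta\in C^\infty(\mathbb R^3\setminus\{0\})$, homogeneous of degree zero, which on the half-plane $\{z=0,\ y\le0\}$ equals $0$ for $x\le c_1|y|$ and $1$ for $x\ge c_2|y|$. Let $\kappa$ be a cutoff equal to $1$ near the origin and supported in the ball of radius $\delta$. Put
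$$\Phi=\kappa\vartheta e^{-x/U}G,\qquad\phi_*=\kappa\phi-\Phi.$$
Then $|\nabla\Phi|\le CM(y,z)\mathbf 1_{|x|<\delta}$, and Step 1 shows that $\phi_*\in H^1_\Omega$.

We have $\int_{-\delta}^\delta\omega\,dx\le C\log\bigl(2+(\rho+\varepsilon)^{-1}\bigr)$. After division by $|\log\varepsilon|$, this bound is uniformly bounded and tends to zero for each $\rho>0$. By dominated convergence,
$$
\int\omega|\nabla\Phi|^2=o(|\log\varepsilon|).\tag{14}
$$

*Step 3: a weighted estimate.* The weight satisfies
$$(\beta^2\partial_x^2+\partial_y^2+\partial_z^2)\omega\le0,\qquad\omega_z|_{z=0}=0,\qquad\omega\le1/\rho,\qquad|\nabla\omega|\le C\omega/\rho.$$
Let $N^2=\int\omega|\nabla\phi_*|^2$. Integration by parts and the first two properties give $\beta^2N^2\le\mathfrak a(\phi_*,\omega\phi_*)$. By (3) for $\kappa X$, together with (13),
$$|\mathfrak a(\kappa\phi,\omega\phi_*)|\le C\|\phi_*/\rho\|\le C.$$
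By (13) with $W=\omega$,
$$|\mathfrak a(\Phi,\omega\phi_*)|\le CN\Bigl(\int\omega|\nabla\Phi|^2\Bigr)^{1/2}.$$
The constants do not depend on $\varepsilon$, so (14) gives $N^2=o(|\log\varepsilon|)$. Finally, $\int\omega\phi^2\le\|\phi\|\,\|\phi/\rho\|<\infty$ and $\psi=\phi+U\phi_x$. This proves (12).

*Step 4: conclusion.* Let $r$ be the distance to the tip. Take for $\chi_\varepsilon$ a fixed smooth function of $\log r/\log\varepsilon$ that equals $0$ for $r\le\varepsilon$ and $1$ for $r\ge\sqrt\varepsilon$. Then $|\nabla\chi_\varepsilon|\le C\omega/|\log\varepsilon|$. If there are two tips, multiply the two cutoffs.

Since $|\mathbf J|\le C\mathfrak e$, (4) and (12) give $\mu_X(\chi_\varepsilon^2)\to\mu_X(1)$. By (11), $-\|X\|_H^2\ge0$. ∎

## 5. The flow semigroup

Let $\mathcal K$ be the set of $X\in\mathcal M$ satisfying (K′), and let $\mathcal K_0$ be its subset with zero downwash. If $\chi$ vanishes near $\Gamma_L$, the quadratic form $X\mapsto B(\chi X,\chi X)$ is nonpositive by Lemma 6(b). Its zero set is therefore a linear space. It follows that $\mathcal K$ is a linear space and that (K) implies (K′). By Lemma 5(c), $\mathcal R\subset\mathcal K$.

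By the trace theorem, we can fix a bounded linear map $w\mapsto X_w=(\varphi_w,0)$ from $H^{1/2}(\Omega)$ to $\mathcal R$ such that $X_w$ has downwash $w$.

**Proposition 8.** *Every element of $\mathcal K$ satisfies (K), and $A=L|_{\mathcal K_0}$ generates a contraction semigroup on $H$.*

*Proof.* Let
$$\mathcal L=\{X\in\mathcal M:\operatorname{supp}\gamma\psi\cap\Gamma_T=\emptyset\}.$$
Let $\mathcal C$ be the closure in $\mathcal G$ of the set of elements of $\mathcal R+\mathcal L$ with zero downwash. By Lemmas 5 and 6(a), and by continuity, every $X\in\mathcal C$ lies in $\mathcal M$, has zero downwash and satisfies (K). Thus $\mathcal C\subset\mathcal K_0$, and $(LX,X)_H=-\mu_X(1)\le0$ on $\mathcal C$. In particular, $(1-L)\mathcal C$ is closed in $H$.

Suppose $X'\in H$ is orthogonal to this range, so that
$$(LX,X')_H=(X,X')_H\qquad(X\in\mathcal C).\tag{15}$$
Taking $X=(0,\zeta)$ with $\zeta\in H^1_\Omega$ gives
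$$(\phi'-\psi',\zeta)+(\nabla\phi',\nabla\zeta)-U(\psi',\zeta_x)=0.$$
Hence $g'=\phi'-\psi'$, and $X'$ satisfies (2) with $w'=0$.

Next let $h_0\in L^2$ and $h_1\in C_c^\infty(\mathbb R^2\setminus\overline\Omega)$. Let $\varphi\in H^2$ solve $\varphi-\Delta\varphi=h_0$ with $\gamma\varphi_z=h_1$. Green's formula, and approximation of $\phi'$ by smooth functions, give
$$
(\varphi,\phi')_{H^1}=(h_0,\phi')-\langle\gamma\phi',h_1\rangle,\qquad-(\varphi_x,\phi')_{H^1}=(h_0,\phi'_x)-\langle\partial_x\gamma\phi',h_1\rangle .
$$
So (15) with $X=(\varphi,0)$ reads
$$(h_0,f'+\phi')=\langle\gamma\phi'-U\partial_x\gamma\phi',h_1\rangle.$$
Since $h_0$ and $h_1$ are arbitrary, $f'=-\phi'$, and $\gamma\psi'=0$ off $\overline\Omega$.

We have shown that $X'\in\mathcal M$ and $LX'=-X'$. Now (15) says that $B(X,X')=0$ for all $X\in\mathcal C$. If $\chi$ vanishes near $\Gamma_T$, then $\chi^2X'\in\mathcal C$, so $\mu_{X'}(\chi^2)=0$. Lemma 7(b) gives $X'=0$.

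Thus $(1-L)\mathcal C=H$. By Lemma 7(a), $1-L$ is injective on $\mathcal K_0\supset\mathcal C$. Hence $\mathcal K_0=\mathcal C$, and the Lumer–Phillips theorem applies. (In a Hilbert space, dissipativity and the range condition imply that the domain is dense.)

Finally, if $X\in\mathcal K$ has downwash $w$, then $X-X_w\in\mathcal C$ and $\mu_X=\mu_{X-X_w}$. So $X$ satisfies (K). ∎

**Proof of Theorem 1.** We have proved that (K) and (K′) are equivalent. The subsonic characterization is Lemma 6(c) applied to $\chi X$.

Let $\mathcal O_\varepsilon$ be the $\varepsilon$-neighbourhood of $\Gamma_T$, and suppose that $\int_{\mathcal O_\varepsilon}\mathfrak e=o(\varepsilon)$. Subtracting $X_w$ preserves this property, because $|\mathcal O_\varepsilon|=O(\varepsilon^2)$ and $\nabla\varphi_w\in L^6$. So we may assume $w=0$.

Choose a cutoff $\alpha$ supported in $\mathcal O_\varepsilon$, equal to $\pi/2$ near $\Gamma_T$, with $|\nabla\alpha|\le C/\varepsilon$. Let $\chi$ vanish near $\Gamma_L$. Then $\mu_X(\chi^2\cos^2\alpha)=0$ by Lemma 6(a) and (b), while $\mu_X(\chi^2\sin^2\alpha)\to0$ by (4). This proves (K′). ∎

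**Proof of Theorem 4.** Let $L'X=(f,g)=LX+(0,\phi)$. The operator $A'=L'|_{\mathcal K_0}$ is a bounded perturbation of $A$, so it generates a semigroup. Along its classical orbits,
$$\tfrac d{dt}\int\mathfrak e=-\mu_X(1)\le0,\qquad\tfrac d{dt}\|\phi\|^2=2(\psi,\phi).$$
Hence $\|e^{tA'}\|\le C(1+t)$, and every $\lambda$ with $\operatorname{Re}\lambda>0$ lies in the resolvent set of the complexification of $A'$. The problem is to solve $L'X=\lambda X$ with $X-X_w\in\mathcal K_0+i\mathcal K_0$. Its unique solution is
$$X=X_w-(\lambda-A')^{-1}(\lambda-L')X_w.\qquad∎$$

## 6. Coupling to the plate

For $\sigma\in\{0,1\}$ define $\mathcal A_\sigma^{\max}(X,u,v)=(LX,v,j)$. Its domain consists of the $(X,u,v)\in\mathcal H$ for which $v\in V$, the state $X$ lies in $\mathcal M$ with downwash $v+\sigma Uu_x$, and some $j\in L^2(\Omega)$ satisfies
$$(j,h)=\langle\gamma\psi,h\rangle-(u,h)_V\qquad(h\in V).$$
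Let $\mathcal A_\sigma$ be the restriction to $X\in\mathcal K$, and put
$$\mathcal N(Y)=(0,\ \phi,\ 0,\ u-\mathcal F(u,v)).$$

By the definitions, a weakly continuous $Y$ is a weak solution exactly when, for all $\theta\in C_c^\infty(0,T)$,
$$
Y_\theta\in\operatorname{dom}\mathcal A_1^{\max},\qquad-Y_{\theta'}=\mathcal A_1^{\max}Y_\theta+\mathcal N(Y)_\theta.\tag{16}
$$
It is a Kutta solution exactly when (16) holds with $\mathcal A_1$ in place of $\mathcal A_1^{\max}$.

**Lemma 9.** *The operator $\mathcal A_0$ generates a contraction semigroup on $\mathcal H$.*

*Proof.* For $X\in\mathcal K$ we have
$$(LX,X)_H=-\mu_X(1)-\langle\gamma\psi,w\rangle\le-\langle\gamma\psi,w\rangle.\tag{17}$$
Taking $w=v$ gives $(\mathcal A_0Y,Y)_{\mathcal H}\le0$. It remains to solve $Y-\mathcal A_0Y=(X^*,u^*,v^*)$.

For $w\in H^{1/2}(\Omega)$, the state
$$X=X_w+(1-A)^{-1}\bigl(X^*-(1-L)X_w\bigr)\in\mathcal K$$
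has downwash $w$ and satisfies $X-LX=X^*$. Its pressure trace has the form $\gamma\psi=p^*-Pw$. Here $p^*$ depends linearly on $X^*$, and $P:H^{1/2}(\Omega)\to H^{-1/2}(\mathbb R^2)$ is bounded and linear. Taking $X^*=0$ in (17) shows that $\langle Pw,w\rangle\ge0$.

With $w=v$ and $u=u^*+v$, the remaining equation is
$$
(v,h)+(v,h)_V+\langle Pv,h\rangle=(v^*,h)-(u^*,h)_V+\langle p^*,h\rangle\qquad(h\in V).
$$
It has a solution $v\in V$ by the Lax–Milgram theorem. ∎

The true downwash contains the further term $Uu_x$. This contributes $-U\langle\gamma\psi,u_x\rangle$ to the energy balance, a quantity that the energy does not control. It is the reason for the trace hypothesis in [LW]. The next lemma, our form of the compensation in [BLW], removes the difficulty.

**Lemma 10 (compensation).** *There is a linear map $\Theta$, bounded from $L^2(\Omega)$ to $H^1$ and from $H^2(\Omega)$ to $H^2$, such that $\gamma\partial_z\Theta u=Uu_x$ on $\Omega$ for all $u\in H^2(\Omega)$.*

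*Proof.* With $\langle k\rangle^2=1+|k|^2$, set
$$
\widehat{\Theta u}(k,z)=-\frac{iU\xi}{\langle k\rangle^2}\,e^{-z\langle k\rangle^2}\,\widehat{Eu}(k).
$$
The boundary identity is immediate. Each derivative costs at most a factor $\langle k\rangle^2$, and $\int_0^\infty e^{-2z\langle k\rangle^2}dz=\frac12\langle k\rangle^{-2}$. Hence, for $n=1,2$,
$$
\|\Theta u\|_{H^n}^2\le C\int\langle k\rangle^{4n-4}|\widehat{Eu}|^2\,dk\le C\|u\|^2_{H^{2n-2}(\Omega)}.\qquad∎
$$

The lemma uses exactly the two-derivative gap between $u\in H^2(\Omega)$ and $u_t\in L^2(\Omega)$. The usual lifting, of thickness $|k|^{-1}$, would lose half a derivative on $u_t$.

Define a bounded isomorphism of $\mathcal H$ by
$$\mathcal T(\phi,\psi,u,v)=(\phi+\Theta u,\psi,u,v).$$
Adding $(\Theta u,0)\in\mathcal R$ to a flow state adds $Uu_x$ to its downwash. It changes neither $\gamma\psi$ nor $\mu_X$. Thus $\mathcal T$ maps $\operatorname{dom}\mathcal A_0$ onto $\operatorname{dom}\mathcal A_1$, and likewise for the maximal operators. Direct substitution gives
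$$
\mathcal T^{-1}\mathcal A_1\mathcal T=\mathcal A_0+\mathcal B,\qquad\mathcal BY=\bigl(-U\partial_x\Theta u-\Theta v,\ (\Delta-1)\Theta u,\ 0,\ 0\bigr).\tag{18}
$$
By Lemma 10, $\mathcal B$ is bounded on $\mathcal H$. Therefore $\mathcal A_1$ generates a $C_0$-semigroup.

**Proof of Theorem 2.** We first show that the Kutta solutions are exactly the continuous solutions of
$$
Y(t)=e^{t\mathcal A_1}Y_0+\int_0^te^{(t-s)\mathcal A_1}\mathcal N(Y(s))\,ds.\tag{19}
$$
A solution of (19) is a uniform limit of classical solutions of linear inhomogeneous equations, with convergent data and forcing. Since $\mathcal A_1$ is closed, it satisfies (16) with $\mathcal A_1$.

Conversely, let $Y$ be a Kutta solution. Then $\mathcal N(Y)$ is bounded and measurable. By (16), the time mollifications $Y^\varepsilon$ are classical solutions of $\dot Y^\varepsilon=\mathcal A_1Y^\varepsilon+\mathcal N(Y)^\varepsilon$ on compact subintervals of $(0,T)$. Write Duhamel's formula on $[t_0,t]$ and take weak limits, first as $\varepsilon\to0$ and then as $t_0\to0$. Weak continuity of $Y$ and strong continuity of the adjoint semigroup give (19). In particular, $Y$ is continuous.

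The map $\mathcal N$ is Lipschitz on bounded sets. By the contraction principle, (19) has a unique maximal solution, which continues as long as its norm stays bounded.

By (18), $Z=\mathcal T^{-1}Y$ is a mild solution of
$$\dot Z=\mathcal A_0Z-(0,0,0,\mathcal F_0(u))+R(t),\qquad\|R\|_{\mathcal H}\le C(1+\|Z\|_{\mathcal H}).$$
Since $\mathcal A_0$ is dissipative, approximation by classical solutions gives
$$
\tfrac12\|Z(t)\|_{\mathcal H}^2\le\tfrac12\|Z(0)\|_{\mathcal H}^2-\int_0^t(\mathcal F_0(u),v)\,ds+C\int_0^t(1+\|Z\|_{\mathcal H}^2)\,ds .
$$
Here $u$ is continuous in $V$ and $u_t=v$ is continuous in $L^2(\Omega)$. Mollification in time shows that the first integral equals $\Pi(u(t))-\Pi(u_0)$. As $\Pi\ge0$, Gronwall's inequality gives (5), and hence global existence. Applying Gronwall's inequality to the difference of two solutions of (19) gives the Lipschitz dependence. ∎

## 7. Proof of Theorem 3

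Since $\mathcal F=0$, the map $\mathcal N$ is bounded and linear. Put $\mathcal A=\mathcal A_1+\mathcal N$ and $\mathcal A^{\max}=\mathcal A_1^{\max}+\mathcal N$.

Place the origin inside the straight part of $\Gamma_T$, so that locally $\Omega=\{x<0\}$. Let $\kappa$ be a cutoff with small support, equal to $1$ near the origin. With $\beta^2=1-U^2$, define
$$
\phi=\kappa\operatorname{Im}\sqrt{x/\beta+iz},\qquad\psi=U\phi_x.\tag{20}
$$
The function $\operatorname{Im}\sqrt{x/\beta+iz}$ is locally in $H^1$ and is annihilated by $\Delta-U^2\partial_x^2$. On $z=0$ it vanishes for $x>0$, and its $z$-derivative vanishes for $x<0$.

Hence $f=0$, $q\in L^2$ and $\operatorname{supp}\gamma\psi\subset\overline\Omega$. Green's formula gives (3) with $w=0$ for smooth $\zeta$ vanishing near $\mathbb R^2\setminus\Omega$, and such $\zeta$ are dense in $H^1_\Omega$. So $X=(\phi,\psi)\in\mathcal M$.

The function $\psi$ has an inverse square-root singularity along the edge, so $\psi\notin H^1$. By Lemma 6, $\mu_X(1)<0$. Choose $u\in V$ with $(u,h)_V=\langle\gamma\psi,h\rangle$ for all $h\in V$, and set
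$$Y^\sharp=\mathcal T(X,u,0)\in\operatorname{dom}\mathcal A^{\max}\setminus\operatorname{dom}\mathcal A.$$
For large $\lambda>0$, the vector
$$W=Y^\sharp-(\lambda-\mathcal A)^{-1}(\lambda-\mathcal A^{\max})Y^\sharp$$
satisfies $\mathcal A^{\max}W=\lambda W$ and $W\notin\operatorname{dom}\mathcal A$. So $e^{\lambda t}W$ is a weak solution that is not a Kutta solution. Therefore $e^{\lambda t}W-e^{t\mathcal A}W$ is a nonzero continuous weak solution with zero data. Adding its multiples to the Kutta solution proves part 1.

For part 2, make the same construction on the straight part of $\Gamma_L$, replacing $x$ by $-x$ under the square root in (20). Now $X\in\mathcal L\subset\mathcal K$, and Lemma 6 gives $\mu_X(1)>0$. Physically, this is the power of the leading-edge suction force.

The corresponding $Y^\sharp$ lies in $\operatorname{dom}\mathcal A$, so its Kutta solution is continuous in the graph norm. Hence $\mu_{X_\theta}(1)>0$ when $\theta\ge0$ has integral one and is supported close to $t=0$.

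Suppose a weak solution with data $Y^\sharp$ had either property in part 2. By Lemmas 5(b) and 6(c), it would satisfy $\mu_{X_\theta}(\chi^2)=0$ for all $\theta$ and $\chi$. It would then be the Kutta solution, contradicting $\mu_{X_\theta}(1)>0$. ∎

## Appendix: the von Kármán force

Let $[u,h]=u_{xx}h_{yy}+u_{yy}h_{xx}-2u_{xy}h_{xy}$, and let $S(u,h)\in H^2_0(\Omega)$ solve $\Delta^2S=-[u,h]$. On smooth domains one has the sharp estimate ([FHLT]; see [BLW, Lemma 3.1])
$$\|S(u,h)\|_{W^{2,\infty}(\Omega)}\le C\|u\|_{H^2(\Omega)}\|h\|_{H^2(\Omega)}.$$

It also holds on rectangles. The bracket $[Eu,Eh]$ is bounded in the Hardy space of $\mathbb R^2$ [CLMS], which embeds in $B^{-1}_{2,1}(\mathbb R^2)$ [J]. The clamped solver $\Delta^{-2}$ on a rectangle maps $H^{-2}$ to $H^2$ and $L^2$ to $H^4$ [BR]. After composition with restriction and with $E$, real interpolation shows that it maps $B^{-1}_{2,1}$ to $B^3_{2,1}\subset W^{2,\infty}$.

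Thus $\mathcal F_0(u)=-[u,S(u,u)]$ is Lipschitz from bounded subsets of $V$ to $L^2(\Omega)$. For $S\in H^2_0(\Omega)$ and arbitrary $u,h\in H^2(\Omega)$ we have $\int S[u,h]=\int[u,S]h$. So $\mathcal F_0$ is the derivative of $\Pi(u)=\frac14\|\Delta S(u,u)\|^2$, even with free edges. Damping, prestress and static pressure are covered by
$$\mathcal F_1=k_0v-[u,S_0]-p_0,\qquad k_0\ge0,\quad S_0\in W^{2,\infty}(\Omega),\quad p_0\in L^2(\Omega).$$
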